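\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\hot}{\mathbin{\hat{\otimes}}}
\newcommand*{\defeq}{\mathrel{:=}}
\newcommand*{\ID}{\mathrm{id}}
\newcommand*{\Der}{\mathsf{Der}}
\newcommand*{\D}{\mathcal{D}}
\newcommand*{\T}{\mathcal{T}}
\newcommand*{\HC}{\mathcal{C}}
\newcommand*{\Sch}{\mathcal{S}}
\newcommand*{\Hol}{\mathcal{O}}
\newcommand*{\UE}{\mathrm{U}}
\newcommand*{\fr}[1]{\mathfrak{#1}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\N}{\mathbb{N}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
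\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Isocohomological Schwartz algebras on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46M18; Secondary 22E30, 22E41, 22E46, 46A17}

\begin{abstract}
  We prove that the Harish-Chandra Schwartz algebra of a real reductive group
  is isocohomological.  That is, the derived category of tempered
  representations embeds fully faithfully in the derived category of smooth
  representations.  Meyer suggested this in 2004 and later proved the $p$-adic
  analogue.  Our result also holds for the $L^p$-Schwartz algebras with
  $0<p\le2$ and for groups with infinite centre.

  The proof rests on a geometric criterion for weighted convolution algebras.
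  The same criterion shows that the algebra of smooth functions of
  superexponential decay is isocohomological for every Lie group with finitely
  many components.  This removes the hypothesis on the exponential map from a
  theorem of Meyer.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

An elementary example shows the mechanism behind this article.  Over the group
algebra $\C[\Z]=\C[U,U^{-1}]$ there is the telescoping identity
\[
U^n\otimes1-1\otimes U^n
=\sum_{a+b=n-1,\ a,b\ge0}U^a\,(U\otimes1-1\otimes U)\,U^b
\qquad(n\ge1).
\]
It leads to a contracting homotopy for the usual bimodule resolution
of~$\C[\Z]$, which cuts the segment from $0$ to~$n$ in all possible ways.  The
homotopy stays bounded when we complete $\C[\Z]$ with respect to the weights
$(1+\abs{n})^k$.  It even tolerates an extra factor $e^{\abs{n}}$ in the
weights, because the lengths of the two pieces add up.  The weights that define
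the Schwartz algebra of a reductive group are of this second kind.

Ralf Meyer calls a morphism $A\to B$ of quasi-unital bornological algebras
\emph{isocohomological} if the restriction functor $\Der(B)\to\Der(A)$ between
the derived categories of essential modules is fully faithful.  By
\cite[Theorem~35]{Meyer}, this happens if and only if $B\hot_AP_\bullet\hot_AB$
is a resolution of~$B$, where $P_\bullet$ is any projective bimodule resolution
of~$A$.  Resolutions are required to have a bounded contracting homotopy.  A
convolution algebra on a group~$G$ is called isocohomological if the embedding
of the test function algebra $\D(G)$ into it has this property.

For Lie groups, the following is established in~\cite{Meyer}.  Let $G$ have
finitely many components, let $K$ be a maximal compact subgroup, and let
$\Hol(G)$ be the algebra of functions that decay superexponentially together
with their derivatives.  Then $\Hol(G)$ is isocohomological provided the
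exponential map is a diffeomorphism from the orthogonal complement of the Lie
algebra of~$K$ onto $G/K$ (Theorem~54 there).  The larger algebras $\Sch(G)$ and
$\Sch^\omega(G)$ are treated for connected nilpotent Lie groups and discrete
groups of polynomial growth (Theorems 53 and~50).  These proofs reduce the
problem to the trivial representation.  They cannot reach the Harish-Chandra
Schwartz algebra $\HC(G)$ of a non-compact semi-simple group, whose trivial
representation is not tempered.  The introduction of~\cite{Meyer} ends with the
expectation that $\HC(G)$ is nevertheless isocohomological, for both real and
$p$-adic groups.

Meyer settled the $p$-adic case in~\cite{Meyer:padic}.  Eric Opdam and Maarten
Solleveld gave another proof of the resulting comparison of extension groups
(\cite{OS:Resolutions}) and computed these groups for irreducible tempered
representations (\cite{OS:Extensions}).  Both proofs depend on compact open
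subgroups and on the Bruhat--Tits building.  To our knowledge, the real case has
remained open.

Our main result, Theorem~\ref{the:reductive}, settles it: \emph{if $G$ has
finitely many components and a reductive Lie algebra, then the $L^p$-Schwartz
algebra $\HC^p(G)$ is isocohomological for all $0<p\le2$.}  Here
$\HC^2(G)=\HC(G)$.  For connected semi-simple groups with finite centre, the
algebra $\Hol(G)$ treated in~\cite{Meyer} is the intersection of all these
algebras.  As consequences, $\HC^p(G)$ has a projective bimodule resolution of
length $\dim G/K$, and $\Ext^n_G(\pi,M)=0$ for $n\ge1$ if $\pi$ is in the
discrete series and $M$ is any tempered representation, admissible or not.

Our second result, Theorem~\ref{the:general}, removes the hypothesis from
\cite[Theorem~54]{Meyer}: \emph{$\Hol(G)$ is isocohomological for every Lie
group with finitely many components and for every closed cocompact subgroup of
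one.  If $G$ has polynomial growth, then so are $\Sch(G)$ and $\Sch^\omega(G)$.}

There are several related comparison theorems.  For discrete groups, Meyer uses
combings (\cite{Meyer:Combable}), while Crichton Ogle (\cite{Ogle}) and Ronghui
Ji and Bobby Ramsey (\cite{Ji-Ramsey}) use higher Dehn functions.  Uri Bader and
Roman Sauer study the polynomial cohomology of semi-simple groups
(\cite{Bader-Sauer}).  Yangyang Chen and Binyong Sun compare Schwartz homology
with Lie algebra homology for almost linear Nash groups (\cite{Chen-Sun}).  Oleg
Aristov treats analytic functionals on complex Lie groups (\cite{Aristov}).  In
all these settings the trivial representation is among the allowed modules.

Both our results follow from one criterion, Theorem~\ref{the:criterion}.  Let
$G$ act properly and cocompactly on a contractible manifold.  A contraction of
the manifold gives a contracting homotopy for the bar resolution of $\D(G)$.  As
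in the example, it cuts a group element into products~$ab$, and we need an
inequality between the weights of $a$, $b$ and~$ab$.  Such a condition already
occurs for discrete groups in \cite[Definition~44]{Meyer}.  For a Lie group
there is a further difficulty.  We must also differentiate \emph{between} $a$
and~$b$, and moving such a derivative to either end of the product costs an
exponential factor.  This is harmless for $\Hol(G)$ but not for $\HC(G)$.  We
therefore split each derivative into a part that is cheap to move to the left
and a part that is cheap to move to the right.  This is an infinitesimal
analogue of a property of the compact open subgroups of Peter Schneider and
Ulrich Stuhler (\cite{Schneider-Stuhler}), namely, $U_z\subseteq U_xU_y$ for $z$
between $x$ and~$y$ in the building.  That inclusion plays the corresponding
role in~\cite{OS:Resolutions}.

\section{Weighted convolution algebras}
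\label{sec:weighted}

We use the terminology of~\cite{Meyer} for bornological algebras and modules.
Nuclear Fr\'echet spaces carry their usual bounded subsets.  For such spaces,
bounded linear maps are the same as continuous ones, and $\hot$ agrees with the
complete projective topological tensor product (see
\cite[Section~2]{Meyer:padic}).  We write $x\lesssim y$ if $x\le Cy$ with a
constant that is independent of the functions and points under consideration,
and $x\approx y$ if $x\lesssim y\lesssim x$.

\subsection{Function spaces defined by weights}

Let $G$ be a second countable Lie group, possibly discrete, with a left Haar
measure.  Fix $\psi\in\D(G)$ with $\int_G\psi=1$.  Fix norms on the Lie
algebra~$\fr g$ and on the spaces $\UE_r\subseteq\UE(\fr g)$ of elements of
order at most~$r$.  For $u=X_1\dotsm X_r$ with $X_j\in\fr g$ we write
\[
f(aub)\defeq\frac{\partial^r}{\partial t_1\dotsm\partial t_r}\Big|_{t=0}
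f\bigl(a\exp(t_1X_1)\dotsm\exp(t_rX_r)\,b\bigr).
\]
We extend this notation linearly and allow several insertions.  For a smooth
function $F$ on~$G^j$, put
\begin{align*}
  \abs{F}_r(g_1,\dotsc,g_j)&\defeq\sup\abs{F(u_1g_1v_1,\dotsc,u_jg_jv_j)},\\
  [F]_r(g_1,\dotsc,g_j)&\defeq\sup\abs{F(g_1v_1,\dotsc,g_jv_j)},
\end{align*}
where $u_i$ and~$v_i$ run through the unit ball of~$\UE_r$.  Thus $[F]_r$ only
involves derivatives on the right.

\begin{definition}
  A \emph{weight} is a function $w\colon G\to\R_{>0}$ such that
  $w(cgc')\lesssim w(g)$ for $g\in G$ and $c,c'$ in any fixed compact set.  An
  increasing sequence of weights $W=(w_k)$ is a \emph{weight system} if there
  are a compact set~$Q$ and a countable set~$\Lambda$ with $G=Q\Lambda Q$, such
  that for each~$k$ there is~$l$ with
  \begin{equation}\label{eq:summable}
    \sum_{\lambda\in\Lambda}w_k(\lambda)/w_l(\lambda)<\infty.
  \end{equation}
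  We let $\T_W(G)$ be the Fr\'echet space of smooth functions~$f$ for which all
  the seminorms $\sup_Gw_k\abs{f}_r$ are finite.
\end{definition}

\begin{lemma}\label{lem:nuclear}
  The space $\T_W(G)$ is nuclear and contains $\D(G)$ as a dense subspace.  The
  left and right regular representations on it are smooth.
\end{lemma}

\begin{proof}
  Given $k$ and~$r$, choose $l$ as in~\eqref{eq:summable}.  Let $Q'$ be a
  compact neighbourhood of~$Q$.  The Sobolev inequality for the functions
  $(c,c')\mapsto f(c\lambda c')$ gives
  \[
  \sup_Gw_k\abs{f}_r\lesssim\sum_{\lambda\in\Lambda}
  \frac{w_k(\lambda)}{w_l(\lambda)}\sum_{u,v}\int_{Q'\times Q'}
  \abs{w_l(\lambda)f(uc\lambda c'v)}\,dc\,dc',
  \]
  where $u$ and~$v$ run through a basis of some~$\UE_s$.  The right hand side
  integrates the absolute values of an equicontinuous family of functionals
  against a finite measure.  This is Pietsch's criterion for nuclearity
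  (\cite[4.1.5]{Pietsch}).

  Let $(Q_j)$ be a compact exhaustion of~$G$ and put
  $\chi_j(g)\defeq\iint\psi(c)\psi(c')1_{Q_j}(cgc')\,dc\,dc'$.  Then
  $\chi_j\in\D(G)$, the functions $\abs{\chi_j}_r$ are bounded uniformly in~$j$,
  and $\chi_j=1$ on any given compact set for large~$j$.  Since $w_k/w_l$
  vanishes at infinity, $\chi_jf\to f$ for all $f\in\T_W(G)$.

  Translations by the elements of a compact set are equicontinuous, and left and
  right derivatives are continuous operators.  Smoothness now follows from
  Taylor's formula.
\end{proof}

Suppose that convolution is a continuous product on $\T\defeq\T_W(G)$.  Then
$\T$ is a \emph{smooth convolution algebra} in the sense of~\cite{Meyer}: it
contains $\D(G)$ densely and both regular representations are smooth.  Any such
algebra is quasi-unital, and the embedding of $\D(G)$ is a proper morphism
(\cite[Lemma~28]{Meyer}).

Let $\D_Q\subseteq\D(G)$ be the subspace of functions supported in a compact
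set~$Q$.  The projective and injective tensor products of nuclear spaces agree.
Hence $\T\hot\D_Q^{\hot n}\hot\T$ is the completion of the space of
$F\in\D(G^{n+2})$ supported in $G\times Q\times\dotsb\times Q\times G$ for the
seminorms
\begin{equation}\label{eq:tensor_norms}
  \sup w_k(g_0)\,w_k(g_{n+1})\,\abs{F}_r(g_0,\dotsc,g_{n+1}).
\end{equation}
Similarly, $\T\hot\D_Q^{\hot(n+1)}$ is described by the seminorms
$\sup w_k(g_0)\abs{F}_r$.  Tensor products with $\D(G)$ are the direct limits of
these spaces over~$Q$.

\subsection{The bar resolution}

Let $A\defeq\D(G)$ and $P_n\defeq A^{\hot(n+2)}=\D(G^{n+2})$ for $n\ge-1$, with
the bar differential~$\partial$.  Thus $P_{-1}=A$, and $P_n$ is a projective
$A$-bimodule for $n\ge0$.  We describe a function $F$ on $G^{n+2}$ by its
homogeneous form
\[
\hat F(q,x_0,\dotsc,x_n,y)\defeq
F(q^{-1}x_0,\,x_0^{-1}x_1,\dotsc,x_n^{-1}y),
\]
which is invariant under simultaneous left translation of all variables.  The
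left and right actions of~$G$ only involve the variables $q$ and~$y$,
respectively.  Left invariance of the Haar measure gives
\[
\widehat{\partial F}(q,x_0,\dotsc,x_{n-1},y)=\sum_{i=0}^n(-1)^i
\int_G\hat F(q,x_0,\dotsc,x_{i-1},\zeta,x_i,\dotsc,x_{n-1},y)\,d\zeta.
\]
The bounded right $A$-module maps $s\colon P_n\to P_{n+1}$ defined by
\[
\widehat{sF}(q,x_0,\dotsc,x_{n+1},y)\defeq
\psi(q^{-1}x_0)\,\hat F(q,x_1,\dotsc,x_{n+1},y)
\]
satisfy $\partial s+s\partial=\ID$.  So $P_\bullet$ is an augmented projective
bimodule resolution of~$A$.

The next lemma lets us complete only one side of the source of a homotopy.
Right linear contractions are also used in~\cite{OS:Resolutions}.

\begin{lemma}\label{lem:one_sided}
  Let $B$ be a smooth convolution algebra on~$G$.  Let
  $\Theta\colon P_\bullet\to P_\bullet$ be a bounded bimodule chain map that is
  the identity on~$P_{-1}$.  Suppose that $H\defeq\Theta\circ s$ extends to
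  bounded maps
  \[
  B\hot A^{\hot(n+1)}\to B\hot A^{\hot(n+1)}\hot B
  \qquad\text{for all }n\ge-1.
  \]
  Then $B$ is isocohomological.
\end{lemma}

\begin{proof}
  Put $D_n\defeq B\hot_AP_n=B\hot A^{\hot(n+1)}$ and $C_n\defeq D_n\hot_AB$.
  Then $C_n=B\hot A^{\hot n}\hot B$ for $n\ge0$.  Since $A$ is dense in~$B$, we
  have $C_{-1}=B\hot_AB=B\hot_BB\cong B$.  By \cite[Theorem~35]{Meyer}, we must
  contract~$C_\bullet$.  Let $\iota\colon D_\bullet\to C_\bullet$ be the
  canonical map.

  The comparison theorem for projective resolutions provides bounded bimodule
  maps $J\colon P_n\to P_{n+1}$ with $\partial J+J\partial=\ID-\Theta$ and $J=0$
  on~$P_{-1}$.  Moreover, $\partial H+H\partial=\Theta$.  The bounded maps
  \[
  h\defeq\iota\circ(\ID_B\hot_AJ)+H\colon D_n\to C_{n+1}
  \]
  are right $A$-linear and satisfy $\partial h+h\partial=\iota$, because this
  holds on the dense subspaces~$P_n$.  Hence $x\otimes b\mapsto h(x)\cdot b$
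  defines bounded maps $\tilde h\colon D_n\hot_AB\to C_{n+1}$.  They satisfy
  $(\partial\tilde h+\tilde h\partial)(x\otimes b)=\iota(x)\cdot b=x\otimes b$.
\end{proof}

\section{A geometric criterion}
\label{sec:criterion}

Let $G$ act smoothly, properly and cocompactly on a manifold~$X$, and fix an
invariant Riemannian metric.  A \emph{contraction} of~$X$ is a smooth map
$\gamma\colon[0,1]\times X\to X$ with $\gamma(1,\xi)=\xi$ and $\gamma(0,\xi)=o$
for some base point~$o$.  We write $\norm{d\gamma(t,\xi)}$ for the norm of its
full derivative.

For $a,b\in G$, let
\[
m(a,b)\defeq\inf_{\Pi\in\End(\fr g)}\max\bigl\{1,\ \norm{\Pi},\
\norm{\Ad(a)\Pi},\ \norm{\Ad(b^{-1})(1-\Pi)}\bigr\}.
\]
Taking $\Pi=1$, we get $m(a,b)\le\max\{1,\norm{\Ad(a)}\}$.  Conjugating $\Pi$ by
$\Ad(c_1)$, we get
\begin{equation}\label{eq:m_stable}
  m(c_0ac_1,\,c_1^{-1}bc_2)\approx m(a,b)
\end{equation}
as long as the operators $\Ad(c_i)$ stay in a compact subset of $\Gl(\fr g)$.

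\begin{definition}\label{def:compatible}
  Let $\Omega\subseteq X$ be compact.  An \emph{$\Omega$-cut} is a tuple
  $(a,b,t,\xi)$ in $G\times G\times[0,1]\times X$ with $\xi\in ab\Omega$ and
  $\gamma(t,\xi)\in a\Omega$.  For weights $w,w'$ and $N\in\N$, consider the
  condition
  \begin{equation}\label{eq:compatible}
    w(a)\,w(b)\,\bigl(m(a,b)+\norm{d\gamma(t,\xi)}\bigr)^N\lesssim w'(ab)
    \qquad\text{for all $\Omega$-cuts.}
  \end{equation}
  A weight system $(w_k)$ is \emph{compatible} with~$\gamma$ if for all
  $\Omega$, $N$ and~$k$ there is~$l$ such that \eqref{eq:compatible} holds with
  $w=w_k$ and $w'=w_l$.
\end{definition}

\begin{theorem}\label{the:criterion}
  Let $W$ be a weight system for which convolution is a continuous product on
  $\T_W(G)$.  If $W$ is compatible with some contraction of~$X$, then $\T_W(G)$
  is isocohomological.
\end{theorem}

The proof occupies the rest of this section.

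\subsection{Moving derivatives to the ends}

The seminorms~\eqref{eq:tensor_norms} involve derivatives on both sides of each
variable.  We bound these by right derivatives of the homogeneous form.

\begin{lemma}\label{lem:derivatives}
  Let $n,r\in\N$ and let $Q\subseteq G$ be compact.  There are $r',N\in\N$ such
  that
  \[
  \abs{E}_r(q^{-1}z_0,z_0^{-1}z_1,\dotsc,z_n^{-1}y)\lesssim
  m(q^{-1}z_0,z_0^{-1}y)^N\,[\hat E]_{r'}(q,z_0,\dotsc,z_n,y)
  \]
  for all smooth functions $E$ on $G^{n+2}$ and all points with
  $z_0^{-1}z_i\in Q$ for all~$i$.
\end{lemma}

\begin{proof}
  By left invariance we may assume $z_0=1$.  Write $q=a^{-1}$ and $y=b$.  We
  have
  \[
  E(g_0,\dotsc,g_{n+1})=\hat E(g_0^{-1},1,g_1,g_1g_2,\dotsc,g_1\dotsm g_{n+1}).
  \]
  Replace each $g_i$ by $\alpha_ig_i\beta_i$ with $\alpha_i,\beta_i$ near~$1$,
  and multiply all arguments of~$\hat E$ on the left by~$\beta_0$.  The right
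  hand side becomes
  \[
  \hat E(q\alpha_0^{-1},\,z_0\zeta_0,\dotsc,z_n\zeta_n,\,\eta y\beta_{n+1}).
  \]
  Here $\zeta_i$ and~$\eta$ are smooth functions of the $\alpha_j$, $\beta_j$
  and~$z_j$.  They do not depend on $a$ or~$b$, and they are~$1$ if all
  $\alpha_j$ and~$\beta_j$ are~$1$.  The $z_j$ lie in~$Q$.  So by the chain rule
  it suffices to estimate the numbers
  \begin{equation}\label{eq:remaining}
    \hat E(qu,\,z_0u_0,\dotsc,z_nu_n,\,vyv'),
  \end{equation}
  where $u,u_i,v,v'$ are monomials of bounded length in a basis $(X_j)$
  of~$\fr g$.  Only $v$ is on the wrong side.

  Let $M\defeq2m(a,b)$ and choose $\Pi$ so that the maximum in the definition of
  $m(a,b)$ is at most~$M$.  We claim that a monomial of length~$k$ is a linear
  combination of products $v_-v_+$ of length at most~$k$, where $v_-$ is a
  product of elements $\Pi X_j$ and $v_+$ is a product of elements $(1-\Pi)X_j$,
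  with coefficients of total size $O(M^{N_k})$.  To see this, substitute
  $X_j=\Pi X_j+(1-\Pi)X_j$, expand, and sort the factors.  Each transposition
  creates a product of $k-1$ elements of~$\fr g$ of norm $O(M^2)$.  Expand these
  products in the basis and use induction on~$k$.

  It remains to treat $v=v_-v_+$ in~\eqref{eq:remaining}.  We have
  $v_+y=y\Ad(b^{-1})(v_+)$, and each factor of $\Ad(b^{-1})(v_+)$ has norm
  $O(M)$.  For~$v_-$, we use the identity
  \[
  \hat E(q\alpha,(z_i\zeta_i)_i,\,gy')=
  \hat E\bigl(q\,(ag^{-1}a^{-1})\,\alpha,\
  (z_i\,(z_i^{-1}g^{-1}z_i)\,\zeta_i)_i,\ y'\bigr),
  \]
  where $g$ is the product of the exponentials that correspond to the factors
  of~$v_-$.  Differentiating it turns $v_-$ into right derivatives in $q$
  and~$z_i$ along the vectors $\Ad(a)\Pi X_j$ and $\Ad(z_i^{-1})\Pi X_j$.  These
  also have norm $O(M)$.  Hence \eqref{eq:remaining} is
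  $O\bigl(M^N[\hat E]_{r'}(q,z,y)\bigr)$ for suitable $N$ and~$r'$.
\end{proof}

\subsection{Subdividing the bar resolution}

We now construct the chain map~$\Theta$.  It fills a tuple $(x_0,\dotsc,x_n)$ by
a chain in~$X$ and then breaks this chain into pieces of bounded size.  Both
steps are classical: the first is the iterated cone construction as
in~\cite{Dupont}, and the second is dual to the map from Alexander--Spanier
cochains to differential forms as in~\cite{Connes-Moscovici}.

Define singular cubes $\Delta(x_0,\dotsc,x_n)\colon[0,1]^n\to X$ by
$\Delta(x_0)\defeq x_0o$ and
\begin{equation}\label{eq:cone}
  \Delta(x_0,\dotsc,x_n)(t,\tau)\defeq
  x_0\,\gamma\bigl(t,\,x_0^{-1}\Delta(x_1,\dotsc,x_n)(\tau)\bigr).
\end{equation}
They depend smoothly and equivariantly on $x=(x_0,\dotsc,x_n)\in G^{n+1}$.  We
view them as currents, so that degenerate cubes vanish.  The cone
operation~$\Gamma$ in~\eqref{eq:cone} satisfies
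$\partial\Gamma c=c-\Gamma\partial c$ for a cube~$c$ of positive dimension, and
$\partial\Gamma c=c-\Delta(x_0)$ for a point~$c$.  Induction gives
\begin{equation}\label{eq:faces}
  \partial\Delta(x)=\sum_{i=0}^n(-1)^i\Delta(x^{(i)})\qquad(n\ge1),
\end{equation}
where $x^{(i)}$ is obtained from~$x$ by omitting~$x_i$.

Since the action is proper and cocompact, there is $\phi\in\D(X)$ with
$\int_G\phi(\zeta^{-1}\xi)\,d\zeta=1$ for all $\xi\in X$.  Put
$\phi_\zeta(\xi)\defeq\phi(\zeta^{-1}\xi)$.  For $x,z\in G^{n+1}$, let
\[
\omega_z\defeq\phi_{z_0}\,d\phi_{z_1}\wedge\dotsb\wedge d\phi_{z_n},
\qquad
\theta_n(x;z)\defeq\int_{\Delta(x)}\omega_z.
\]
Let $\Theta$ be the identity on $P_{-1}$, and define it on~$P_n$ for $n\ge0$ by
\[
\widehat{\Theta F}(q,z,y)\defeq\int_{G^{n+1}}\theta_n(x;z)\,\hat F(q,x,y)\,dx.
\]

\begin{lemma}\label{lem:Theta}
  The map $\Theta\colon P_\bullet\to P_\bullet$ is a bounded bimodule chain map.
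\end{lemma}

\begin{proof}
  The kernel $\theta_n$ is smooth and invariant under simultaneous left
  translation.  If $x$ stays in a compact set, then so does the support of
  $\theta_n(x;\cdot)$, because the action is proper.  Thus $\Theta$ is a bounded
  operator on~$P_n$.  It is a bimodule map since it does not involve $q$ or~$y$.

  Let $n\ge1$ and $z\in G^n$.  We have $\int_G\phi_\zeta\,d\zeta=1$ and hence
  $\int_G(d\phi_\zeta)\,d\zeta=0$.  Together with Stokes' theorem
  and~\eqref{eq:faces}, this yields
  \begin{multline*}
    \sum_{i=0}^n(-1)^i\int_G
    \theta_n(x;z_0,\dotsc,z_{i-1},\zeta,z_i,\dotsc,z_{n-1})\,d\zeta\\
    =\int_{\Delta(x)}d\omega_z=\sum_{i=0}^n(-1)^i\theta_{n-1}(x^{(i)};z).
  \end{multline*}
  For $n=0$ we have $\int_G\theta_0(x;\zeta)\,d\zeta=1$.  These equations say
  that $\partial\Theta=\Theta\partial$.
\end{proof}

\subsection{Estimating the homotopy}

Let $H\defeq\Theta\circ s$ as in Lemma~\ref{lem:one_sided}.

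\begin{proposition}\label{pro:estimate}
  Let $n\ge0$ and let $Q\subseteq G$ be compact.  There are compact sets
  $Q'\subseteq G$ and $\Omega\subseteq X$ such that the following holds for all
  $F\in P_n$ supported in $G\times Q\times\dotsb\times Q$.  The function $HF$ is
  supported in $G\times Q'\times\dotsb\times Q'\times G$.  For each~$r$ there
  are $r'$ and~$N$, independent of~$F$, such that
  \[
  \sup w(g_0)\,w(g_{n+2})\,\abs{HF}_r(g_0,\dotsc,g_{n+2})\lesssim
  \sup w'(g_0)\,\abs{F}_{r'}(g_0,\dotsc,g_{n+1})
  \]
  for any weights $w,w'$ that satisfy~\eqref{eq:compatible} for $\Omega$
  and~$N$.
\end{proposition}

\begin{proof}
  Let $\Phi$ be the homogeneous form of $HF$.  For $z=(z_0,\dotsc,z_{n+1})$,
  \begin{equation}\label{eq:Phi}
    \Phi(q,z,y)=\int_G\int_{G^{n+1}}\psi(q^{-1}x_*)\,\hat F(q,x,y)
    \Bigl(\int_{\Delta(x_*,x)}\omega_z\Bigr)\,dx\,dx_*.
  \end{equation}
  We write the inner integral as an integral over
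  $(t,\tau)\in[0,1]\times[0,1]^n$.  By~\eqref{eq:cone},
  \[
  \Delta(x_*,x)(t,\tau)=x_*\gamma(t,\xi),\qquad
  \xi\defeq x_*^{-1}\Delta(x)(\tau)=x_*^{-1}y\,\Delta(y^{-1}x)(\tau).
  \]

  First we locate the support.  There is a compact set~$Q_1$, depending only on
  $Q$ and~$n$, such that $y^{-1}x_i\in Q_1$ on the support of~$\hat F$.  Fix
  $(q,z,y)$.  The integrand and all its derivatives in $(q,z,y)$ vanish outside
  the set~$\Sigma$ of those $(x_*,x,t,\tau)$ that satisfy
  \[
  x_*\in q\supp\psi,\qquad x_i\in yQ_1,\qquad
  x_*\gamma(t,\xi)\in z_j\supp\phi\qquad\text{for all }i,j.
  \]
  The measure of~$\Sigma$ is bounded independently of $(q,z,y)$ because the Haar
  measure is left invariant.  If $\Sigma$ is non-empty, then all $z_i^{-1}z_j$
  belong to the compact set
  $Q'\defeq\{g\in G\mid g\supp\phi\cap\supp\phi\ne\emptyset\}$.  This proves the
  assertion on supports.  Let $\Omega$ be the union of $\supp\phi$ and the
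  images of the cubes $\Delta(x'_0,\dotsc,x'_n)$ with all $x'_i\in Q_1$.  Put
  \[
  a\defeq q^{-1}z_0,\qquad b\defeq z_0^{-1}y.
  \]
  At each point of~$\Sigma$, the tuple $(x_*^{-1}z_0,b,t,\xi)$ is an
  $\Omega$-cut.  The element $x_*^{-1}z_0$ differs from~$a$ by a left factor in
  a fixed compact set.  Hence \eqref{eq:compatible} and~\eqref{eq:m_stable} give
  \begin{equation}\label{eq:on_Sigma}
    w(a)\,w(b)\,\bigl(m(a,b)+\norm{d\gamma(t,\xi)}\bigr)^N\lesssim w'(ab)
    \qquad\text{on }\Sigma.
  \end{equation}

  Next we take right derivatives of~\eqref{eq:Phi} under the integral sign.  The
  cube $\Delta(x_*,x)$ does not depend on $(q,z,y)$, so that $\gamma$ is not
  differentiated again.  Derivatives in $q$ and~$y$ produce derivatives
  of~$\psi$, left derivatives of~$F$ in the first variable, and right
  derivatives of~$F$ in the last variable.  Derivatives in~$z_j$ replace
  $\phi_{z_j}$ by the $z_j$-translate of a derivative of~$\phi$.  Since the
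  metric is invariant, the resulting forms are bounded uniformly in~$z$.
  On~$\Sigma$, the cube $\Delta(x)=y\Delta(y^{-1}x)$ has uniformly bounded
  derivative.  So the Jacobian of $\Delta(x_*,x)$ at $(t,\tau)$ is
  $O(\norm{d\gamma(t,\xi)}^{n+1})$.  Finally,
  $w'(q^{-1}x_0)\approx w'(q^{-1}y)=w'(ab)$ on~$\Sigma$.  Altogether, for
  any~$r'$,
  \begin{equation}\label{eq:right_bound}
    [\Phi]_{r'}(q,z,y)\lesssim
    \frac{\sup_\Sigma\norm{d\gamma(t,\xi)}^{n+1}}{w'(ab)}
    \cdot\sup w'(g_0)\abs{F}_{r'}(g_0,\dotsc,g_{n+1}).
  \end{equation}

  Lemma~\ref{lem:derivatives} provides $r'$ and~$N_0$ with
  $\abs{HF}_r\lesssim m(a,b)^{N_0}[\Phi]_{r'}$ at corresponding points.  There
  $g_0=a$, and $w(g_{n+2})\approx w(b)$ because $g_{n+2}=z_{n+1}^{-1}z_0b$.  Put
  $N\defeq N_0+n+1$ and combine \eqref{eq:on_Sigma} with~\eqref{eq:right_bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:criterion}]
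  We check the hypothesis of Lemma~\ref{lem:one_sided} for $B=\T_W(G)$.  In
  degree~$-1$, we have $HF(g_0,g_1)=\psi'(g_0)F(g_0g_1)$ with the test function
  $\psi'(g)\defeq\int_G\psi(x)\phi(g^{-1}xo)\,dx$.  This is a bounded map
  $B\to A\hot B$ because the left regular representation on~$B$ is smooth.  In
  degree $n\ge0$, compatibility and Proposition~\ref{pro:estimate} show that $H$
  is continuous for the seminorms described in and
  after~\eqref{eq:tensor_norms}.  Thus it extends to continuous maps
  \[
  B\hot\D_Q^{\hot(n+1)}\to B\hot\D_{Q'}^{\hot(n+1)}\hot B.
  \]
  Now pass to the direct limit over~$Q$.
\end{proof}

\section{Application to reductive groups}
\label{sec:reductive}

From now on, $\ell$ denotes the word length for a compact symmetric generating
neighbourhood of~$1$.  If $G$ acts on a connected manifold~$X$ as in
Section~\ref{sec:criterion}, then $1+\ell(g)\approx1+\dist(o,go)$.

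In this section, $G$ has finitely many components and $\fr g$ is reductive.  We
assume neither that $G$ is linear nor that its centre has finitely many
components.

\subsection{The homogeneous space}

Choose a Cartan decomposition $[\fr g,\fr g]=\fr k_0\oplus\fr p$ and let $\fr l$
be the sum of $\fr k_0$ and the centre of~$\fr g$.  Let $G^0$ be the identity
component of~$G$ and let $L$ be the connected subgroup with Lie algebra~$\fr l$.
The group $\Ad(L)$ is maximal compact in the semi-simple group
$\bar G\defeq\Ad(G^0)$.  Pulling back the Cartan decomposition of~$\bar G$, we
see that $(Y,l)\mapsto\exp(Y)l$ is a diffeomorphism $\fr p\times L\to G^0$.  We
use an $\Ad(L)$-invariant inner product on~$\fr g$ for which $\fr l\perp\fr p$
and $\ad Y$ is symmetric for all $Y\in\fr p$.

Since $\fr l$ is a compact Lie algebra, $L=V\times K^0$ with a vector group~$V$
and a compact group~$K^0$.  We write $V$ multiplicatively and fix a Euclidean
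norm on it.  Let $K\supseteq K^0$ be a maximal compact subgroup of~$G$.  It
meets every component, so that
\[
X\defeq G/K=G^0/K^0\cong\fr p\times V,\qquad \exp(Y)v\,o\leftrightarrow(Y,v).
\]
For a connected semi-simple group with finite centre, $V$ is trivial and $X$ is
the symmetric space.  Define a contraction by
$\gamma(t,\exp(Y)v\,o)\defeq\exp(tY)v^t\,o$.

\begin{lemma}\label{lem:symmetric}
  For $\xi=\exp(Y)v\,o$, we have
  \[
  \norm{d\gamma(t,\xi)}\lesssim1+\norm{Y}+\norm{v}\approx1+\dist(o,\xi).
  \]
\end{lemma}

\begin{proof}
  A tangent vector $(Y',v')$ at $(Y,v)$, translated to the origin, is the class
  of
  \[
  \Ad(v^{-1})\frac{\sinh\ad Y}{\ad Y}Y'
  +\Ad(v^{-1})\frac{1-\cosh\ad Y}{\ad Y}Y'+v'
  \]
  modulo the Lie algebra of~$K$.  The first summand lies in~$\fr p$ and the
  others lie in~$\fr l$.  The second summand is no longer than the first, since
  $\abs{1-\cosh x}\le\abs{\sinh x}$ for real~$x$.  Hence the length of $(Y',v')$
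  is uniformly comparable to
  \[
  \Bigl\lVert\frac{\sinh\ad Y}{\ad Y}Y'\Bigr\rVert+\norm{v'}.
  \]
  This expression is at least $\norm{Y'}+\norm{v'}$, with equality if $Y'$
  commutes with~$Y$.  This gives the distance estimate and the bound for
  $\partial\gamma/\partial t$.  The derivative of~$\gamma$ in~$\xi$ is uniformly
  bounded because $\abs{\sinh tx}\le\abs{\sinh x}$ for $t\in[0,1]$.
\end{proof}

\subsection{The Schwartz algebras}

Let $\delta(g)$ be the square root of the operator norm of $\Ad(g)$ on the
exterior algebra of~$\fr g$.  The function $\delta$ is continuous,
submultiplicative and $L$-biinvariant.  For $Y\in\fr p$, the number
$2\log\delta(\exp Y)$ is the sum of the positive eigenvalues of $\ad Y$.  Hence
\begin{equation}\label{eq:delta}
  \delta(\exp tY)=\delta(\exp Y)^t\qquad\text{for }t\ge0.
\end{equation}
If $\fr a\subseteq\fr p$ is a maximal Abelian subspace and $Y$ lies in its
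closed positive chamber, then $\delta(\exp Y)=e^{\rho(Y)}$ in the usual
notation.

Let $\Xi$ be Harish-Chandra's spherical function on~$\bar G$, pulled back
to~$G^0$, and let $\sigma(\exp(Y)l)\defeq\norm{Y}$.  We need the following
classical facts (see \cite[Section~4.5]{Wallach}
and~\cite{Gangolli-Varadarajan}).  There is $d_0\in\N$ with
\begin{equation}\label{eq:Xi}
  \delta^{-1}\le\Xi\lesssim\delta^{-1}(1+\sigma)^{d_0}.
\end{equation}
On~$\bar G$, we have $\Xi(x^{-1})=\Xi(x)$ and
$\int_{\Ad(L)}\Xi(xky)\,dk=\Xi(x)\Xi(y)$, and $\Xi^2(1+\sigma)^{-N}$ is
integrable for large~$N$.

\begin{definition}
  For $0<p\le2$, let $\HC^p(G)\defeq\T_W(G)$ with
  $w_k\defeq\delta^{2/p}(1+\ell)^k$.
\end{definition}

By~\eqref{eq:Xi}, we may replace $\delta$ by $\Xi^{-1}$ here.  So for groups in
Harish-Chandra's class, $\HC^2(G)$ is the Schwartz algebra
of~\cite{Harish-Chandra} and $\HC^p(G)$ is the usual $L^p$-Schwartz algebra.
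The next lemma is well known for those groups.  We give the standard argument to
cover the general case.

\begin{lemma}\label{lem:algebra}
  The sequence $(w_k)$ is a weight system, and convolution is a continuous
  product on $\HC^p(G)$.
\end{lemma}

\begin{proof}
  Each $w_k$ is submultiplicative and locally bounded, hence a weight.  We have
  $\fr p=\Ad(L)\fr a$, and $\Ad(L)$ is the image of a compact subset of~$L$.
  Thus $G=Q\exp(\fr a)VQ$ for some compact set~$Q$.  After enlarging~$Q$, we may
  replace $\fr a$ and~$V$ by lattices in them.  The resulting set~$\Lambda$
  satisfies~\eqref{eq:summable} by Lemma~\ref{lem:symmetric}.

  We claim that for large~$N$,
  \begin{equation}\label{eq:convolution}
    \int_G\delta(x)^{-1}\delta(x^{-1}y)^{-1}(1+\ell(x))^{-2N}\,dx
    \lesssim\delta(y)^{-1}(1+\ell(y))^{d_0}.
  \end{equation}
  Right multiplication of $x$ or~$y$ by an element of~$K$ changes all terms by
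  bounded factors.  So we may assume $G=G^0$.  For $x=\exp(Y)vk$, the integrand
  is dominated by $\Xi(x)\Xi(x^{-1}y)(1+\sigma(x))^{-N}(1+\norm{v})^{-N}$.
  Integration along the fibres of $G^0\to G^0/L$ removes the last factor and
  leaves
  \[
  \int_{\bar G}\Xi(x)\Xi(x^{-1}y)(1+\sigma(x))^{-N}\,dx
  =\Xi(y)\int_{\bar G}\Xi(x)^2(1+\sigma(x))^{-N}\,dx.
  \]
  The equality follows by replacing $x$ by $kx$ and averaging over $k\in\Ad(L)$.
  Now \eqref{eq:Xi} yields~\eqref{eq:convolution}.

  Since $p\le2$, the function $\delta^{2/p-1}(1+\ell)^{k+d_0}$ is
  submultiplicative.  Hence \eqref{eq:convolution} implies
  \[
  \sup w_k\abs{f_1*f_2}\lesssim
  \sup w_{k+d_0+2N}\abs{f_1}\cdot\sup w_{k+d_0}\abs{f_2}.
  \]
  Left and right derivatives of $f_1*f_2$ fall on $f_1$ and~$f_2$, respectively.
\end{proof}

\begin{theorem}\label{the:reductive}
  Let $G$ be a Lie group with finitely many components and reductive Lie
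  algebra.  Then $\HC^p(G)$ is isocohomological for $0<p\le2$.  In particular,
  the Harish-Chandra Schwartz algebra of~$G$ is isocohomological.
\end{theorem}

\begin{proof}
  By Theorem~\ref{the:criterion} and Lemma~\ref{lem:algebra}, it suffices to
  show that $(w_k)$ is compatible with~$\gamma$.  Let $(a,b,t,\xi)$ be an
  $\Omega$-cut and write $\xi=\exp(Y)v\,o$.  Then $a=\exp(tY)v^tc$ and
  $ab=\exp(Y)vc'$, where $c$ and~$c'$ lie in a compact set that depends only
  on~$\Omega$.  With $c_1\defeq v^tc$ and $c_2\defeq vc'$, we get
  \[
  a=\exp(tY)\,c_1,\qquad b=c_1^{-1}\exp\bigl((1-t)Y\bigr)\,c_2.
  \]
  The operators $\Ad(c_1)$ and $\Ad(c_2)$ stay in a compact subset of
  $\Gl(\fr g)$ because $\Ad(L)$ is compact.

  Let $\Pi$ be the orthogonal projection onto the sum of the eigenspaces of
  $\ad Y$ with eigenvalue~$\le0$.  The operators $\Pi$, $e^{t\ad Y}\Pi$ and
  $e^{-(1-t)\ad Y}(1-\Pi)$ have norm at most~$1$.  So \eqref{eq:m_stable} gives
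  $m(a,b)\lesssim1$.  Equation~\eqref{eq:delta} gives
  \[
  \delta(a)\delta(b)\approx\delta(\exp Y)^t\,\delta(\exp Y)^{1-t}
  \approx\delta(ab).
  \]
  By Lemma~\ref{lem:symmetric}, each of $\ell(a)$, $\ell(b)$ and
  $\norm{d\gamma(t,\xi)}$ is $O(1+\ell(ab))$.  Therefore \eqref{eq:compatible}
  holds with $w=w_k$ and $w'=w_{2k+N}$.
\end{proof}

Tensor products of isocohomological morphisms are isocohomological
(\cite[Proposition~38]{Meyer}).  Together with~\cite{Meyer:padic}, the theorem
therefore covers the Schwartz algebras of finite products of reductive groups
over arbitrary local fields.

\subsection{Extensions of tempered representations}

We write $\Ext_G$ for the extension groups in the category of smooth
bornological representations of~$G$, that is, of essential $\D(G)$-modules.

\begin{corollary}\label{cor:dimension}
  Let $B\defeq\HC^p(G)$.  Then $\Ext^n_B(M,M')\cong\Ext^n_G(M,M')$ for all~$n$
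  and all essential $B$-modules $M$ and~$M'$.  The algebra~$B$ has a projective
  bimodule resolution of length $\dim G/K$.  Hence these extension groups and
  the Hochschild homology of~$B$ vanish in degrees above $\dim G/K$.
\end{corollary}

\begin{proof}
  The first assertion is part of full faithfulness.  The compactly supported de
  Rham complex~$R_\bullet$ of $G/K$ is a projective resolution of the trivial
  representation (\cite[Proposition~48]{Meyer}).  Let $G$ act on
  $R_\bullet\hot\D(G)$ diagonally on the left, and on the second factor on the
  right.  This is a bimodule resolution of $\D(G)$ of length $\dim G/K$.  It is
  projective because each $R_n$ is a retract of a free module $\D(G)\hot R_n$,
  and $\D(G)\hot\D(G)$ with these actions is isomorphic to~$P_0$ through the
  substitution $(x,y)\mapsto(x,x^{-1}y)$.  Tensor it with~$B$ on both sides and
  apply \cite[Theorem~35]{Meyer}.
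\end{proof}

\begin{corollary}\label{cor:discrete}
  Let $G$ be connected and semi-simple with finite centre.  Let
  $(\pi,\mathcal H)$ be a discrete series representation whose $K$-finite matrix
  coefficients lie in $\HC^p(G)$.  Then $\Ext^n_G(\mathcal H^\infty,M)=0$ for
  all $n\ge1$ and all essential $\HC^p(G)$-modules~$M$.
\end{corollary}

The hypothesis on matrix coefficients always holds for $p=2$
(\cite{Harish-Chandra}).

\begin{proof}
  Let $v$ be a $K$-finite unit vector, let $d_\pi$ be the formal degree, and put
  $e(g)\defeq d_\pi\langle v,\pi(g)v\rangle$.  By Schur orthogonality,
  $f\mapsto\pi(f)v$ extends to a bounded equivariant map
  $L^2(G)\to\mathcal H$, and
  \[
  \pi(e)v=v,\qquad (f*e)(g)=d_\pi\langle\pi(f)v,\pi(g)v\rangle.
  \]
  So $e$ is idempotent, and $f\mapsto\pi(f)v$ is a continuous equivariant
  injection $\HC^p(G)*e\to\mathcal H^\infty$.  The Casselman--Wallach theorem
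  gives $\pi(\Hol(G))v=\mathcal H^\infty$ (\cite[Chapter~11]{Wallach}).  Since
  $\Hol(G)\subseteq\HC^p(G)$, our injection is onto and hence an isomorphism of
  Fr\'echet spaces.  Thus $\mathcal H^\infty$ is a direct summand of the
  projective module $\HC^p(G)$.  Now apply Corollary~\ref{cor:dimension}.
\end{proof}

\section{Application to general Lie groups}
\label{sec:general}

\subsection{Contractions of homogeneous spaces}

We say that a contraction has \emph{exponential type} if there is~$C$ with
\[
\dist(o,\gamma(t,\xi))\lesssim1+\dist(o,\xi),\qquad
\norm{d\gamma(t,\xi)}\lesssim e^{C\dist(o,\xi)}.
\]
It has \emph{polynomial type} if the second bound can be improved to
$(1+\dist(o,\xi))^C$.  The idea that Lie groups admit exponential fillings goes
back to Mikhail Gromov; see~\cite{Cornulier-Tessera} for the Dehn function.  We
also need the linear bound on distances.

A Lie group is \emph{triangulable} if it is isomorphic to a closed connected
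group of real upper triangular matrices.  We write $C^j\fr s$ for the lower
central series of a Lie algebra~$\fr s$.  We use the following known results.
\begin{enumerate}
\item[(a)] Any connected Lie group is quasi-isometric to a triangulable group
  (\cite[Lemma~6.7]{Cornulier:Dimension}).
\item[(b)] Let $S$ be triangulable and let $\fr r\defeq\bigcap_jC^j\fr s$.  Then
  $1+\ell_S(\exp U)\approx1+\log(1+\norm{U})$ for $U\in\fr r$ (\cite{Osin},
  \cite[Section~6]{Cornulier:Dimension}).
\item[(c)] Let $N$ be simply connected and nilpotent, and choose subspaces with
  $C^j\fr n=\fr n_j\oplus C^{j+1}\fr n$.  Then
  $1+\ell_N(\exp\sum Y_j)\approx1+\sum\norm{Y_j}^{1/j}$ for $Y_j\in\fr n_j$
  (\cite{Guivarch}).
\item[(d)] If $G$ has finitely many components and $K$ is maximal compact, then
  $G/K$ is $K$-equivariantly diffeomorphic to a linear representation of~$K$,
  with the base point corresponding to~$0$ (\cite[Theorem~XV.3.1]{Hochschild}).
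\end{enumerate}

\begin{lemma}\label{lem:triangulable}
  A triangulable group~$S$ with a left invariant Riemannian metric has a
  contraction of exponential type, and one of polynomial type if $S$ is
  nilpotent.
\end{lemma}

\begin{proof}
  We use coordinates as in \cite[Section~4]{Cornulier:Cones}.  A Cartan
  subalgebra $\fr h\subseteq\fr s$ is nilpotent and maps onto the nilpotent
  quotient $\fr n\defeq\fr s/\fr r$.  Choose $\fr n_j$ as in~(c), lift it
  isomorphically to $\fr v_j\subseteq C^j\fr h$, and let
  $\fr v\defeq\bigoplus\fr v_j$.  Then $(U,Y)\mapsto\exp U\exp Y$ is a
  diffeomorphism $\fr r\times\fr v\to S$, and
  \begin{equation}\label{eq:length}
    1+\ell_S(\exp U\exp Y)\approx1+\log(1+\norm{U})+\sum_j\norm{Y_j}^{1/j}.
  \end{equation}
  Indeed, the upper bound follows from~(b) and from (c) for $\exp\fr h$.  For
  the lower bound, project to $S/\exp\fr r$ and use~(c) to control
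  $\sum\norm{Y_j}^{1/j}$.  This controls $\ell_S(\exp Y)$, hence
  $\ell_S(\exp U)$, and hence $\log(1+\norm{U})$.

  Put $\gamma(t,\exp U\exp Y)\defeq\exp(tU)\exp(tY)$.  The bound on distances
  follows from~\eqref{eq:length}.  Let $\beta(x)\defeq(1-e^{-x})/x$.  The
  derivative of our diffeomorphism, translated to the identity, is
  \[
  (U',Y')\mapsto\Ad(\exp(-Y))\,\beta(\ad U)U'+\beta(\ad Y)Y'.
  \]
  The first summand lies in~$\fr r$.  The operator $\ad U$ is nilpotent
  on~$\fr r$, and $\ad Y$ is nilpotent on $\fr h$ and on~$\fr n$.  We can invert
  the derivative by solving first for~$Y'$ modulo~$\fr r$ and then for~$U'$.  So
  the derivative and its inverse are bounded by polynomials in $\norm{U}$,
  $\norm{Y}$ and $\norm{\Ad\exp(\pm Y)}$.  By~\eqref{eq:length}, these
  quantities grow at most exponentially in the length.  They grow polynomially
  if $S$ is nilpotent, since then $\fr r=0$.  In the coordinates $(U,Y)$, the
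  derivative of~$\gamma$ is $O(1+\norm{U}+\norm{Y})$.  This gives the bounds
  for~$d\gamma$.
\end{proof}

\begin{proposition}\label{pro:contraction}
  Let $G$ be a Lie group with finitely many components and let $K$ be a maximal
  compact subgroup.  Then $X\defeq G/K$ has a contraction of exponential type,
  and one of polynomial type if $G$ has polynomial growth.
\end{proposition}

\begin{proof}
  By~(a), there is a quasi-isometry $f_0\colon X\to S$ to a triangulable group.
  If $G$ has polynomial growth, then so has~$S$.  In this case (b) forces
  $\fr r=0$, so that $S$ is nilpotent.  We shall transport the
  contraction~$\gamma_S$ of Lemma~\ref{lem:triangulable} to~$X$.

  By~(d), $X$ has a $K$-equivariant contraction~$\kappa$ to the coset~$K$.  Then
  $j_X(t,gK,\eta)\defeq g\kappa(t,g^{-1}\eta)$ defines a smooth $G$-equivariant
  map with $j_X(0,\xi,\eta)=\xi$ and $j_X(1,\xi,\eta)=\eta$.  By equivariance,
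  its derivative is bounded wherever $\dist(\xi,\eta)$ is bounded.  There is a
  map~$j_S$ with the same properties for~$S$.

  We use $j_S$ to make $f_0$ smooth.  Choose a maximal $1$-separated subset
  of~$X$.  Partition it into finitely many sets $\Lambda_1,\dotsc,\Lambda_k$,
  each of which is $7$-separated.  For each of its points~$\lambda$, let
  $\chi_\lambda\colon X\to[0,1]$ be a translate of a fixed bump function, equal
  to~$1$ on the open ball $B(\lambda,1)$ and supported in $B(\lambda,2)$.  For
  $i=1,\dotsc,k$, put
  \[
  f_i(\xi)\defeq j_S\bigl(\chi_\lambda(\xi),f_{i-1}(\xi),f_0(\lambda)\bigr)
  \qquad\text{if }\xi\in B(\lambda,3),\ \lambda\in\Lambda_i,
  \]
  and $f_i\defeq f_{i-1}$ elsewhere.  Then $f_i$ is constant on $B(\lambda,1)$
  for each $\lambda\in\Lambda_i$.  By induction, $f_i$ has bounded distance
  from~$f_0$, and it is smooth with bounded derivative on the union of the unit
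  balls around $\Lambda_1\cup\dotsb\cup\Lambda_i$.  So $f\defeq f_k$ is smooth
  with bounded derivative on all of~$X$.

  The same construction turns a quasi-inverse of~$f_0$ into a smooth map
  $f'\colon S\to X$ with bounded derivative.  The map $f'f$ has bounded distance
  from the identity.  Concatenate the homotopies $f'(\gamma_S(t,f(\xi)))$ and
  $j_X(t,f'f(\xi),\xi)$, with a smooth change of the time parameter.  The result
  is a contraction of~$X$ to $f'(1)$ of the same type as~$\gamma_S$.
\end{proof}

\subsection{Algebras of rapidly decreasing functions}

Let $G$ be a compactly generated Lie group.  Following~\cite{Meyer}, let
$\Hol(G)$ consist of the smooth functions~$f$ with $u*f\in L^1(G,e^{k\ell})$ for
all $u\in\UE(\fr g)$ and $k\in\N$.  Define $\Sch(G)$ in the same way with the
weights $(1+\ell)^k$.  Let $\Sch^\omega(G)$ be the direct limit over
$\epsilon>0$ of the corresponding spaces for the single weights
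$e^{\epsilon\ell}$.  These are algebras because the weights are
submultiplicative.

\begin{theorem}\label{the:general}
  Let $G$ be a closed cocompact subgroup of a Lie group~$G'$ with finitely many
  components, for instance, $G=G'$.  Then $\Hol(G)$ is isocohomological.  If $G$
  has polynomial growth, then $\Sch(G)$ and $\Sch^\omega(G)$ are
  isocohomological as well.
\end{theorem}

\begin{proof}
  The volume of balls, the modular function and $\norm{\Ad(g)}$ grow at most
  exponentially.  Taking for~$\Lambda$ a separated net in~$G$, we see that
  $W\defeq(e^{k\ell})_k$ is a weight system.  Moreover, $\Hol(G)=\T_W(G)$.  Here
  the Sobolev inequality converts $L^1$-bounds for left derivatives into
  pointwise bounds, and $\Ad$ converts right derivatives into left ones.

  The group~$G$ acts properly and cocompactly on the quotient~$X$ of~$G'$ by a
  maximal compact subgroup.  Let $\gamma$ be the contraction from
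  Proposition~\ref{pro:contraction}.  For any $\Omega$-cut, we have
  $1+\dist(o,\xi)\approx1+\ell(ab)$ and
  $1+\dist(o,\gamma(t,\xi))\approx1+\ell(a)$.  Since
  $\ell(b)\le\ell(a)+\ell(ab)$, it follows that
  \begin{equation}\label{eq:linear}
    \ell(a)+\ell(b)\le C_\Omega\,(1+\ell(ab)).
  \end{equation}
  Both $m(a,b)\le\max\{1,\norm{\Ad(a)}\}$ and $\norm{d\gamma(t,\xi)}$ are
  therefore at most exponential in $\ell(ab)$.  Thus $W$ is compatible
  with~$\gamma$, and Theorem~\ref{the:criterion} applies to $\Hol(G)$.

  Now suppose that $G$, and hence~$G'$, has polynomial growth.  Then all
  eigenvalues of the adjoint representation of~$G'$ have modulus~$1$
  (\cite{Guivarch}).  Its irreducible complex subquotients have bounded traces,
  so they are bounded by Burnside's theorem.  Multiplying block triangular
  matrices, we find that $\norm{\Ad(g)}$ grows polynomially in~$\ell(g)$.  In
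  particular, $G$ is unimodular.  We may also take $\gamma$ of polynomial type.
  So the argument above applies to the weights $(1+\ell)^k$ and shows that
  $\Sch(G)$ is isocohomological.

  For the same reasons, $\Sch^\omega(G)$ is the direct limit of the
  spaces~$\T_\epsilon$ that belong to the weight systems
  $(e^{\epsilon\ell}(1+\ell)^k)_k$.  In particular, it is a smooth convolution
  algebra, and $H$ is bounded in degree~$-1$ as before.  Fix $n\ge0$, $Q$
  and~$\epsilon$, choose $Q'$ and~$\Omega$ as in Proposition~\ref{pro:estimate},
  and let $\epsilon'\defeq\epsilon/C_\Omega$.  By~\eqref{eq:linear}, for all $k$
  and~$N$ there is~$l$ such that \eqref{eq:compatible} holds with
  $w=e^{\epsilon'\ell}(1+\ell)^k$ and $w'=e^{\epsilon\ell}(1+\ell)^l$.  Hence
  $H$ extends to a continuous map
  \[
  \T_\epsilon\hot\D_Q^{\hot(n+1)}\to
  \T_{\epsilon'}\hot\D_{Q'}^{\hot(n+1)}\hot\T_{\epsilon'}.
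  \]
  Since $\hot$ commutes with direct limits, Lemma~\ref{lem:one_sided} applies to
  $\Sch^\omega(G)$.
\end{proof}

The argument for nilpotent groups in~\cite{Meyer} uses the formula
$\dist(1,\exp Y)=\norm{Y}$, which fails on the centre of the Heisenberg group.
The proof above relies on~\eqref{eq:length} instead, so it also confirms the
results on nilpotent groups stated there.

\end{document}
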